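\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title{Ricard's inequality beyond convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ricard's inequality
$\tau\big(|a-b|f(|a-b|)\big)\leq\tau\big((a-b)(f(a)-f(b))\big)$
for positive operators is known for powers and for operator convex functions.
We show that it holds as soon as $tf(t)$ is a convex function of $t^2$, which
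is optimal in a natural scale of conditions. We also give sharp two-sided
bounds for all absolutely continuous $f$ and selfadjoint $a,b$.
\end{abstract}
\maketitle

\section{Introduction}

Every superadditive function $f:\bR_+\to\bR_+$ satisfies
$$|a-b|\,f(|a-b|)\leq (a-b)\big(f(a)-f(b)\big),\qquad a,b\geq0.$$
This note is about the functions for which
\begin{equation}\label{main}
\tau\big(|a-b|\,f(|a-b|)\big)\leq \tau\big((a-b)(f(a)-f(b))\big)
\end{equation}
whenever $a$ and $b$ are positive operators and $\tau$ is a trace.
Ricard \cite{R1} proved \eqref{main} for $f(t)=t^{p-1}$, $p\geq2$. Following
an argument of Mokhtar-Kharroubi \cite{Must}, he deduced that
$\|x-\E x\|_p\leq\|x\|_p$ for $x\geq0$ and a conditional expectation $\E$.
Dinh, Ho, Le and Vo \cite{DHLV} obtained \eqref{main} for matrices and
operator convex $f$, and the reverse inequality for operator monotone $f$.
Norm and weighted versions for these two classes are given in \cite{R2,DLH}.
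All these proofs use integral representations by resolvents, which are not
available for a function such as $(t-1)_+$.

It turns out that even ordinary convexity is more than one needs. For
$\kappa\geq0$, let $\C_\kappa$ be the class of continuous functions
$f:\bR_+\to\bR_+$ with $f(0)=0$ such that
$$t^\kappa f(t)\ \text{ is a convex function of }\ t^{\kappa+1}.$$
These classes increase with $\kappa$, starting from the convex functions, and
all their members are superadditive. We prove that \emph{\eqref{main} holds
for every $f\in\C_\kappa$ if and only if $\kappa\leq1$}, and that it never
holds outside $\C_2$. We do not have an exact description of the functions in
between that satisfy \eqref{main}.

A second theorem drops both the positivity of $a,b$ and any assumption on the
shape of $f$. It bounds the right-hand side of \eqref{main} from above and
below by means of the monotone rearrangements of $f'$. As applications, we get
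a sharp form of \eqref{main} for non-selfadjoint operators, and we strengthen
the $L_p$-estimates of \cite{R1} to submajorizations.

Our tool is the Wigner distribution of the pair $(a,b)$ with respect to the
trace (see \cite{SW}). It need not be positive, but its first moments along
half-lines are. This is a form of Hein\"avaara's theorem on tracial joint
spectral measures \cite{Hei}, applied to all translates of $(a,b)$; see
\cite{PRT,Zhao} for von Neumann algebras. We include a short proof of the form
we need. The new step is to decompose the defect in the scalar inequality along
half-lines with varying origins.

Our reference for $\tau$-measurable operators and their singular value
functions $t\mapsto\mu_t(x)$ is \cite{FK}.

\section{Results}

Throughout, $\M$ is a von Neumann algebra with a normal faithful semifinite
trace $\tau$. We write $S_0(\M)$ for the set of $\tau$-measurable operators $x$
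with $\mu_t(x)\to0$ as $t\to\infty$. It contains $L_p(\M)$ for all $p<\infty$.

If $f\in\C_\kappa$ and $t^\kappa f(t)=\Psi(t^{\kappa+1})$, then $\Psi(s)/s$ and
$\Psi'(s)$ are nondecreasing. In other words, $f(t)/t$ and
$f'(t)+\kappa f(t)/t$ are nondecreasing. This shows that $f$ is nondecreasing
and superadditive, and that $f\in\C_{\kappa'}$ for $\kappa'\geq\kappa$.

\begin{thm}\label{th1}
Let $f:\bR_+\to\bR_+$ be continuous and nondecreasing with $f(0)=0$, and let
$a,b\in S_0(\M)^+$ be such that $af(a),\,bf(b)\in L_1(\M)$. Then
$(a-b)(f(a)-f(b))\in L_1(\M)$. If $s\mapsto\sqrt s\,f(\sqrt s)$ is convex, that
is if $f\in\C_1$, then
$$\tau\big(|a-b|\,f(|a-b|)\big)\leq \tau\big((a-b)(f(a)-f(b))\big).$$
If $s\mapsto\sqrt s\,f(\sqrt s)$ is concave, the reverse inequality holds.
\end{thm}

The choice $f(t)=t^{p-1}$, $p\geq 2$, is \cite[Theorem 2.1]{R1}.

We need two lemmas, in which $\tau(1)<\infty$. For $x,y\in\M^{sa}$ and
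$\eta>0$, set
$$I_\eta(x,y)=\int_\bR
\frac{\tau\big(\log(y-\lambda x+i\eta)\big)}{(\lambda+i\eta)^2}\dd\lambda,$$
with the principal branch of the logarithm. Since
\begin{equation}\label{logb}
|\log(s+i\eta)|\leq C_\eta+\log(1+|s|),\qquad s\in\bR,
\end{equation}
the integral converges absolutely and is norm continuous in $(x,y)$. The
splitting of the spectrum and the Lyapunov identity in the next proof are found
in \cite[Section 3]{PRT}; for matrices, the splitting is in \cite{DLV}.

\begin{lemma}\label{log}
One has $\Re I_\eta(x,y)\geq0$. If $\M=\bC$ and $\tau(1)=1$, then
$I_\eta(x,y)=0$ for $x\leq0$, and
$$\Re I_\eta(x,y)=2\pi x\,\frac{\eta(1+x)}{y^2+\eta^2(1+x)^2}
\qquad\text{for } x>0.$$
\end{lemma}

\begin{proof}
By continuity, it is enough to treat invertible $x$. Let $T=x^{-1}(y+i\eta)$.
For real $\lambda$, the element $\lambda-T=-x^{-1}(y-\lambda x+i\eta)$ is
invertible, and
$$\frac{\rm d}{{\rm d}\lambda}\tau\big(\log(y-\lambda x+i\eta)\big)
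=-\tau\big((y-\lambda x+i\eta)^{-1}x\big)=\tau\big((\lambda-T)^{-1}\big).$$
We integrate by parts and close the contour in the upper half-plane:
$$I_\eta(x,y)=\int_\bR\frac{\tau\big((\lambda-T)^{-1}\big)}{\lambda+i\eta}
\dd\lambda=2\pi\,\tau\big(\psi(T)\big).$$
Here $\psi(z)=i/(z+i\eta)$ on the upper half-plane and $\psi=0$ on the lower
one, so that $\psi$ is holomorphic near the spectrum of $T$. The scalar
formulas follow.

As $\Re\psi\geq0$, the spectrum of $S=\psi(T)+\varepsilon$ lies in the open
right half-plane for any $\varepsilon>0$. Thus
$H=\int_0^\infty e^{-tS^*}e^{-tS}\dd t$ converges to a positive invertible
element, and $S^*H+HS=1$. Multiplying by $H^{-1}$ and taking traces, we get
$2\Re\tau(S)=\tau(H^{-1})\geq0$. It remains to let $\varepsilon\to0$.
\end{proof}

Fix $a,b\in\M^{sa}$. For a real affine function
$\ell(u,v)=\alpha u+\beta v+\gamma$ and $h\in\bR^2$, put
$$\ell_h=\alpha(a+h_1)+\beta(b+h_2)+\gamma\in\M^{sa}.$$
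For $\varepsilon>0$, let $k_\varepsilon$ be a smooth probability density
supported in $[0,\varepsilon]^2$. By a \emph{sector} we mean an angular region
of $\bR^2$ with an arbitrary vertex; half-planes are allowed.

\begin{lemma}\label{wig}
There is a real Schwartz function $w=w_\varepsilon$ on $\bR^2$ with the
following properties.
\begin{enumerate}[\rm(i)]
\item If $\ell,m$ are real affine functions and $\varphi$ is a Borel function
on $\bR$ bounded by a polynomial, then
$$\int_{\bR^2}m\,\varphi(\ell)\,w
=\int_{\bR^2}\tau\big(m_h\,\varphi(\ell_h)\big)k_\varepsilon(h)\dd h.$$
\item For all $z,e\in\bR^2$ with $e\neq0$, one has
$\int_0^\infty r\,w(z+re)\dd r\geq0$. Hence $\int_Sw\geq0$ for every sector $S$.
\item If $a,b\geq0$, then $w$ vanishes outside $\bR_+^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Duhamel's formula, all partial derivatives of
$\chi(s,t)=\tau(e^{i(sa+tb)})$ are bounded, and the first ones are
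$i\tau(ae^{i(sa+tb)})$ and $i\tau(be^{i(sa+tb)})$. So there is a Schwartz
function $w$ with
$$\int_{\bR^2}e^{i(su+tv)}w(u,v)\dd u\dd v
=\chi(s,t)\int_{\bR^2}e^{i(sh_1+th_2)}k_\varepsilon(h)\dd h.$$
It is real since $\chi(-s,-t)=\overline{\chi(s,t)}$. This identity and its
first derivatives give (i) for $\varphi(x)=e^{i\lambda x}$, $\lambda\in\bR$.
For fixed $\ell$ and $m$, each side of (i) is the integral of $\varphi$ against
a signed measure with finite absolute moments of all orders. The two measures
have the same Fourier transform, which proves (i).

For (ii), choose $e'$ with $\det(e,e')=1$ and define affine functions
$\xi,\zeta$ by $(u,v)=z+\xi e+\zeta e'$. Apply (i) with $m=1$,
$\ell=\zeta-\lambda\xi$ and $\varphi=\log(\cdot+i\eta)$, then integrate against
$(\lambda+i\eta)^{-2}\dd\lambda$. Fubini's theorem applies by \eqref{logb}, and
Lemma \ref{log} gives
\begin{multline*}
2\pi\int_0^\infty\xi\int_\bR\frac{\eta(1+\xi)}{\zeta^2+\eta^2(1+\xi)^2}\,
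w(z+\xi e+\zeta e')\dd\zeta\dd\xi\\
=\int_{\bR^2}\Re I_\eta(\xi_h,\zeta_h)\,k_\varepsilon(h)\dd h\geq0.
\end{multline*}
The fraction is $\pi$ times a Poisson kernel. By dominated convergence, the
left-hand side tends to $2\pi^2\int_0^\infty\xi\,w(z+\xi e)\dd\xi$ as
$\eta\to0$. For a sector, use polar coordinates centered at its vertex.

For (iii), let $u_0\in\bR$ and $v_0<0$. By (i), the integral of $w$ over the
half-plane $\{v<v_0\}$ is zero. In polar coordinates centered at $(u_0,v_0)$,
the radial integrals are nonnegative and continuous in the angle, so they all
vanish. In the vertical direction this says that
$\int_{-\infty}^{v_0}(v_0-v)\,w(u_0,v)\dd v=0$. Two differentiations in $v_0$
give $w(u_0,v_0)=0$. The case $u_0<0$ is symmetric.
\end{proof}

We use the lemma as follows. Let $g,\phi$ be real continuous functions on $\bR$
of polynomial growth, with $\phi$ even, and let
\begin{equation}\label{defq}
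q(u,v)=\phi(u-v)-(u-v)\big(g(u)-g(v)\big).
\end{equation}
By (i) and the continuity of the functional calculus,
\begin{equation}\label{transfer}
\tau\big(\phi(a-b)\big)-\tau\big((a-b)(g(a)-g(b))\big)
=\lim_{\varepsilon\to0}\int_{\bR^2}q\,w_\varepsilon.
\end{equation}
The function $q$ is symmetric, and property (ii) is preserved when the two
variables are exchanged. So \eqref{transfer} is nonnegative provided that
$\int_{\{u>v\}}q\,w\geq0$ for every real Schwartz function $w$ satisfying (ii).
When $a,b\geq0$, we only have to consider those $w$ supported in $\bR_+^2$.

\begin{proof}[Proof of Theorem \ref{th1}]
Put $\delta=a-b$ and $\Phi(t)=tf(t)$. In the first two steps, $\tau(1)<\infty$
and $a,b\in\M^+$.

\medskip

\noindent{\it Step 1: the basic function.} Let $g(t)=\min(t,1/t)$ for $t>0$
and $g(t)=0$ for $t\leq0$. We claim that
\begin{equation}\label{basic}
\tau\big(\delta\,(g(a)-g(b))\big)\leq\tau\big(\min(\delta^2,1)\big).
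\end{equation}
Define $q$ by \eqref{defq} with $\phi(t)=\min(t^2,1)$, and fix $v\geq0$. The
function $u\mapsto q(u,v)$ vanishes on $[v,\max(1,v)]$. For $u>\max(1,v)$, we
have $g(u)+(u-v)g'(u)=v/u^2$, while $g(v)=v/\max(1,v)^2$. Hence, apart from the
point $u=v+1$,
$$\partial_uq(u,v)=2(u-v)1_{\{u-v<1\}}+\int_{\max(1,v)}^u\frac{2v}{s^3}\dd s.$$
Integration in $u$ yields, for $u>v\geq0$,
\begin{equation}\label{dec1}
q(u,v)=\int_0^12s\,1_{S_s}(u,v)\dd s
+\int_{\max(1,v)}^\infty\frac{2v}{s^3}\,(u-s)_+\dd s,
\end{equation}
where $S_s=\{u-v>s,\ v>1-s\}$ is a sector contained in $\{u>v>0\}$. If $w$ is
supported in $\bR_+^2$ and satisfies (ii), it follows that
\begin{multline*}
\int_{\{u>v\}}q\,w=\int_0^12s\Big(\int_{S_s}w\Big)\dd s\\
+\int_0^\infty\int_{\max(1,v)}^\infty\frac{2v}{s^3}
\Big(\int_0^\infty r\,w(s+r,v)\dd r\Big)\dd s\dd v\geq0.
\end{multline*}
Fubini's theorem applies because the integrands in \eqref{dec1} are nonnegative
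and $q|w|$ is integrable. This proves \eqref{basic}.

\medskip

\noindent{\it Step 2: general functions.} For $c>0$, let $g_c(t)=c\,g(t/c)$ and
$f_c(t)=t-g_c(t)$, and let $f_0(t)=t$. On $\bR_+$ we have
$$tg_c(t)=\min(t^2,c^2),\qquad tf_c(t)=(t^2-c^2)_+.$$
By \eqref{basic} and scaling, $g_c$ satisfies the reverse of \eqref{main}.
There is equality for $f_0$, so every $f_c$ satisfies \eqref{main}.

The function $\Psi(s)=\Phi(\sqrt s)$ is continuous, nonnegative, and vanishes
at $0$. If it is convex, then $\Psi(s)=\int_{[0,\infty)}(s-c^2)_+\dd\nu(c)$ for
a positive measure $\nu$, that is, $f=\int f_c\dd\nu(c)$. If it is concave,
then $\Psi(s)=\beta s+\int_{(0,\infty)}\min(s,c^2)\dd\nu(c)$ with $\beta\geq0$
and $\nu\geq0$, that is, $f=\beta f_0+\int g_c\dd\nu(c)$. Both sides of
\eqref{main} are integrals of $f$ against finite signed measures with compact
support in $\bR_+$, so we conclude by Fubini's theorem.

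\medskip

\noindent{\it Step 3: general operators.} Since $f$ is nondecreasing,
$$\mu_t\big(af(b)\big)\leq\mu_{t/2}(a)\,f\big(\mu_{t/2}(b)\big)
\leq\Phi\big(\mu_{t/2}(a)\big)+\Phi\big(\mu_{t/2}(b)\big)=:D(t),$$
and $D$ is integrable by hypothesis. Thus $af(b)\in L_1(\M)$, and likewise
$bf(a)\in L_1(\M)$.

The projections $P_n=1_{(1/n,n)}(a)$ and $Q_n=1_{(1/n,n)}(b)$ have finite trace
and increase to the supports of $a$ and $b$. Step 2 applies to $a_n=aP_n$ and
$b_n=bQ_n$ in the corner of $\M$ defined by $P_n\vee Q_n$. We have
$a_nf(b_n)=P_n\,af(b)\,Q_n\to af(b)$ in $L_1(\M)$, and the three other products
converge for the same reason. So, with $\delta_n=a_n-b_n$,
$$\tau\big(\delta_n(f(a_n)-f(b_n))\big)\to\tau\big(\delta\,(f(a)-f(b))\big).$$
Moreover $\delta_n\to\delta$ in measure, hence
$\mu_t(\delta_n)\to\mu_t(\delta)$ for almost every $t$. As
$\tau(\Phi(|\delta_n|))=\int_0^\infty\Phi(\mu_t(\delta_n))\dd t$, Fatou's lemma
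settles the convex case. In the concave case, $\Phi(2t)\leq4\Phi(t)$. Together
with $\mu_t(\delta_n)\leq\mu_{t/2}(a)+\mu_{t/2}(b)$, this gives
$\Phi(\mu_t(\delta_n))\leq4D(t)$, and dominated convergence applies.
\end{proof}

For commuting operators, \eqref{main} holds in every class $\C_\kappa$. In
general the index $\kappa=1$ cannot be increased.

\begin{prop}\label{opt}
For every $\kappa>1$, the function $f(t)=(t-t^{-\kappa})_+$ belongs to
$\C_\kappa$, and \eqref{main} fails for some positive $2\times2$ matrices.
Moreover, any continuous $f:\bR_+\to\bR_+$ with $f(0)=0$ that satisfies
\eqref{main} for all positive $2\times2$ matrices belongs to $\C_2$.
\end{prop}

\begin{proof}
Let $0<x<y<z$ and write $y=\theta x+(1-\theta)z$. Take
$$a=\begin{pmatrix}x&0\\0&z\end{pmatrix},\qquad
\xi=\begin{pmatrix}\sqrt{\theta x}\\ \sqrt{(1-\theta)z}\end{pmatrix},\qquad
\delta=\xi\xi^*,\qquad b=a-\delta.$$
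Since $a^{-1/2}\xi$ is a unit vector, $b$ is positive of rank one. The nonzero
eigenvalues of $\delta$ and $b$ are $y$ and $v=x+z-y$, so
$f(b)=\frac{f(v)}v\,b$. With $\Phi(t)=tf(t)$,
$${\rm Tr}\big(\delta f(a)\big)=\theta\Phi(x)+(1-\theta)\Phi(z),\qquad
{\rm Tr}(\delta b)=(y-x)(z-y).$$
For this pair, \eqref{main} therefore reads
\begin{equation}\label{nec}
\Phi[x,y,z]\geq\frac{f(x+z-y)}{x+z-y},
\end{equation}
where the left-hand side is the second divided difference of $\Phi$.

For $f(t)=(t-t^{-\kappa})_+$, we have $t^\kappa f(t)=(t^{\kappa+1}-1)_+$, so
$f\in\C_\kappa$. On $[1,\infty)$, $\Phi(t)=t^2-t^{1-\kappa}$. As $z\to\infty$,
$$\Phi[1,2,z]=1-\frac{1-2^{1-\kappa}}z+o\Big(\frac1z\Big),\qquad
\frac{f(z-1)}{z-1}=1+o\Big(\frac1z\Big).$$
This contradicts \eqref{nec} when $\kappa>1$.

Now assume that $f$ satisfies \eqref{main} for $2\times2$ matrices. If $f$ is
smooth on $(0,\infty)$, we let $x,y,z\to t$ in \eqref{nec} and get
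$t^2f''+2tf'-2f\geq0$. This means that $f'+2f/t$ is nondecreasing, so
$f\in\C_2$. In general, \eqref{main} passes to the functions
$t\mapsto\int f(st)\rho(s)\dd s$, where $\rho$ is a smooth probability density
supported near $1$. They are smooth on $(0,\infty)$ and converge pointwise to
$f$ as the support of $\rho$ shrinks, whence $f\in\C_2$.
\end{proof}

\begin{rk}{\rm
The condition $f\in\C_1$ is not necessary. Let $j\geq0$ be superadditive with
polynomial growth, and define $f$ by $t^2f(t)=\int_0^t(t-s)j(s)\dd s$. For
$u>v\geq0$, the function
$$r\mapsto r^2(u-v)\big(f(ru)-f(rv)-f(r(u-v))\big)$$
vanishes at $0$ with its derivative, and its second derivative is
$(u-v)\big(j(ru)-j(rv)-j(r(u-v))\big)\geq0$. So for a finite trace and bounded
$a,b$, \eqref{main} follows from \eqref{transfer} and from Lemma \ref{wig} with
$z=0$ alone. This amounts to a direct use of the measure of \cite{Hei}. For
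$j(s)=\lfloor s\rfloor$, we find $f'+f/t=(t^{-1}-t^{-3})/2$ on $(1,2)$, which
is not monotone. We do not know whether the necessary condition \eqref{nec}
characterizes \eqref{main}.}
\end{rk}

We turn to arbitrary functions. Let $f$ be real and absolutely continuous on a
compact interval $I$. For $0\leq t\leq|I|$, set
$$f_\flat(t)=\inf_{E\subset I,\ |E|=t}\int_Ef',\qquad
f^\sharp(t)=\sup_{E\subset I,\ |E|=t}\int_Ef'.$$
These are the primitives, vanishing at $0$, of the nondecreasing and the
nonincreasing rearrangements of $f'$.

\begin{thm}\label{th2}
Assume that $\tau(1)<\infty$, and let $a,b\in\M^{sa}$ have their spectra in
$I$. For every absolutely continuous $f:I\to\bR$,
$$\tau\big(|a-b|\,f_\flat(|a-b|)\big)\leq\tau\big((a-b)(f(a)-f(b))\big)
\leq\tau\big(|a-b|\,f^\sharp(|a-b|)\big).$$
\end{thm}

\begin{proof}
We keep the notation $\delta=a-b$.

\medskip

\noindent{\it Step 1.} Let $g:\bR\to[0,c]$ be nondecreasing and $1$-Lipschitz.
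We claim that
\begin{equation}\label{basic2}
\tau\big(\delta\,(g(a)-g(b))\big)\leq\tau\big(|\delta|\min(|\delta|,c)\big).
\end{equation}
Define $q$ by \eqref{defq} with $\phi(t)=|t|\min(|t|,c)$. The function
$G(t)=t-g(t)$ is continuous, nondecreasing and onto $\bR$. For $s\in\bR$, let
$t_s$ be the largest solution of $G(t)=s$. Then $t_s$ increases with $s$, so
$\theta(s)=t_s-s=g(t_s)$ is nondecreasing, and $s\leq t_s\leq s+c$.

For $u>v$, the set $\{s:v<t_s<u\}$ is an interval with endpoints $G(v)$ and
$G(u)$, and
$$q(u,v)=(u-v)\big(G(u)-G(v)-(u-v-c)_+\big).$$
Therefore, on all of $\bR^2$,
$$q(u,v)1_{\{u>v\}}
=\int_\bR(u-v)\big(1_{\{v<t_s<u\}}-1_{\{v<s,\ u>s+c\}}\big)\dd s.$$
If $v\neq s$ and $u\neq s+c$, the integrand equals
\begin{multline*}
(u-t_s)_+1_{\{s<v<t_s\}}+(t_s-v)_+1_{\{t_s<u<s+c\}}\\
+(t_s-v)_+1_{\{v>s,\ u>s+c\}}+(u-t_s)_+1_{\{v<s,\ u<s+c\}}.
\end{multline*}
Indeed, both expressions vanish unless $v<t_s<u$, and they also vanish if $v<s$
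and $u>s+c$. In the remaining cases, the first and fourth terms add up to
$u-t_s$, and the other two to $t_s-v$.

Let $q_1,\dots,q_4$ be the integrals in $s$ of these four terms. They are
nonnegative with sum $q1_{\{u>v\}}$, which justifies the use of Fubini's
theorem below. Let $w$ be a real Schwartz function satisfying (ii) of
Lemma \ref{wig}. Then
\begin{align*}
\int q_1w&=\int_\bR\int_s^{t_s}
\Big(\int_0^\infty r\,w(t_s+r,v)\dd r\Big)\dd v\dd s\geq0,\\
\int q_2w&=\int_\bR\int_{t_s}^{s+c}
\Big(\int_0^\infty r\,w(u,t_s-r)\dd r\Big)\dd u\dd s\geq0.
\end{align*}
The substitutions $s=v-r$ in $q_3$ and $s=u-c+r$ in $q_4$ give
\begin{align*}
q_3(u,v)&=\int_0^\infty\big(\theta(v-r)-r\big)_+1_{\{u-v>c-r\}}\dd r,\\
q_4(u,v)&=\int_0^\infty\big(c-r-\theta(u-c+r)\big)_+1_{\{u-v>c-r\}}\dd r.
\end{align*}
For fixed $r$, the first factor is a nondecreasing function of $v$ in $q_3$,
and a nonincreasing function of $u$ in $q_4$. Hence the set where either
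integrand exceeds a given positive number is empty or, up to a null set, a
sector. So $q_3$ and $q_4$ are integrals of indicator functions of sectors
against positive measures. It follows that $\int q_3w\geq0$ and
$\int q_4w\geq0$, which proves \eqref{basic2}.

\medskip

\noindent{\it Step 2.} Since $f_\flat=-(-f)^\sharp$, only the upper bound needs
a proof. Its two sides depend continuously on $f'\in L_1(I)$, and both increase
by $\beta\tau(\delta^2)$ when a constant $\beta$ is added to $f'$. We can thus
suppose that $f'\geq0$. For $\lambda>0$, let $E_\lambda=\{f'>\lambda\}\subset I$
and $g^\lambda(t)=|E_\lambda\cap(-\infty,t)|$. Then
$$f(t)=f(\min I)+\int_0^\infty g^\lambda(t)\dd\lambda,\qquad
f^\sharp(t)=\int_0^\infty\min(t,|E_\lambda|)\dd\lambda.$$
Apply \eqref{basic2} to $g^\lambda$ with $c=|E_\lambda|$ and integrate in
$\lambda$.
\end{proof}

\begin{rk}{\rm
Both bounds are optimal for given distributions of $f'$ and $|a-b|$: take
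$I=[0,K]$, $b=0$ and $f'$ monotone. On the other hand, by Proposition
\ref{opt}, one cannot replace $f_\flat(t)$ by the best scalar bound
$\min_v\big(f(v+t)-f(v)\big)$. Theorem \ref{th2} may be seen as a second order
analogue of the bound of Hundertmark and Simon \cite{HS} on Krein's spectral
shift function.}
\end{rk}

For $x\in S_0(\M)$ with polar decomposition $x=u|x|$, write $J_f(x)=uf(|x|)$.

\begin{cor}\label{cornsa}
Let $f\in\C_0$ and let $x,y\in S_0(\M)$ be such that
$|x|f(|x|),\,|y|f(|y|)\in L_1(\M)$. Then
$$2\,\tau\Big(|x-y|\,f\Big(\frac{|x-y|}2\Big)\Big)
\leq\Re\tau\big((x-y)^*(J_f(x)-J_f(y))\big).$$
\end{cor}

\begin{proof}
Extend $f$ to an odd function, so that $J_f=f$ on selfadjoint operators. Then
$f'(t)$ is a nondecreasing function of $|t|$, and $f_\flat(t)=2f(t/2)$ for every
interval $I=[-K,K]$. Theorem \ref{th2} gives the result for bounded selfadjoint
operators and a finite trace. Step 3 in the proof of Theorem \ref{th1}, with
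the spectral projections of $|x|$ and $|y|$, extends it to all selfadjoint
$x,y$ as in the statement. In general, apply the selfadjoint case to
$\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&y\\y^*&0\end{smallmatrix}\right)$ in $M_2(\M)$.
This multiplies both sides by $2$.
\end{proof}

\begin{rk}{\rm
Equality holds for $y=-x$. Here convexity is also necessary, since the scalars
$x=s>0$ and $y=-t\leq0$ give $2f(\frac{s+t}2)\leq f(s)+f(t)$. For powers of
matrices, the corollary already follows from \cite{Hei}.}
\end{rk}

Finally we come back to the two applications of \cite{R1}, whose scheme of
proof we keep.

\begin{cor}\label{corexp}
Let $2\leq p<\infty$ and $x\in L_p(\M)^+$. Let $b$ be either
\begin{enumerate}[\rm(a)]
\item $\E x$, where $\E$ is a $\tau$-preserving conditional expectation, or
\item $\lambda\int_0^\infty e^{-\lambda t}T_tx\dd t$, where $\lambda>0$ and
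$(T_t)$ is a semigroup of unital positive $\tau$-preserving maps, strongly
continuous on $L_p(\M)$.
\end{enumerate}
Then $(x-b)^2$ is submajorized by $x^2$:
$$\int_0^t\mu_s(x-b)^2\dd s\leq\int_0^t\mu_s(x)^2\dd s,\qquad t>0.$$
\end{cor}

\begin{proof}
Fix $c>0$, and let $f(t)=(t-c)_+$ and $\delta=x-b$. The operators $f(x)$,
$f(b)$ and $f(|\delta|)$ are in $L_p(\M)$ and have supports of finite trace, so
they lie in $L_r(\M)$ for $1\leq r\leq p$. All the traces below are therefore
finite.

We first check that $\tau(\delta f(b))\geq0$. In case (a) this trace is zero.
In case (b), we have $T_tb\leq c+T_tf(b)$, and $T_t$ is a contraction on
$L_2(\M)$. Thus
$$\tau\big((T_tb)f(b)\big)\leq c\,\tau(f(b))+\|f(b)\|_2^2
=\tau\big(bf(b)\big),$$
and the claim follows from $\lambda\delta=\lim_{t\to0}(b-T_tb)/t$ in $L_p(\M)$.

Theorem \ref{th1} now yields
$$\int_0^\infty\mu_s(\delta)f\big(\mu_s(\delta)\big)\dd s
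\leq\tau\big(\delta f(x)\big)
\leq\int_0^\infty\mu_s(\delta)f\big(\mu_s(x)\big)\dd s.$$
For $\alpha,\beta\geq0$, one has
$2\alpha f(\beta)\leq f(\alpha)^2+(\beta^2-c^2)_+$, with equality if
$\alpha=\beta$. We use this on both sides and cancel $\|f(|\delta|)\|_2^2$ to get
$$\tau\big((\delta^2-c^2)_+\big)\leq\tau\big((x^2-c^2)_+\big).$$
This is enough, because for every selfadjoint $y\in L_p(\M)$,
$$\int_0^t\mu_s(y)^2\dd s
=\inf_{c>0}\Big(tc^2+\tau\big((y^2-c^2)_+\big)\Big).$$
\end{proof}

\begin{rk}{\rm
It follows that $\tau\big(\Psi((x-b)^2)\big)\leq\tau\big(\Psi(x^2)\big)$ for
every convex $\Psi:\bR_+\to\bR_+$ with $\Psi(0)=0$. The estimates of \cite{R1}
correspond to $\Psi(s)=s^{p/2}$. The exponent $2$ in Corollary \ref{corexp}
cannot be lowered, as $\|x-\E x\|_p\leq\|x\|_p$ is false for $p<2$
\cite{Must,R1}.}
\end{rk}

\end{document}
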